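# One matching proves the sharp diversity form of Frankl's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complete diversity version of Frankl's theorem gives the maximum size of a $k$-uniform intersecting family in terms of a lower bound on its diversity. We give a short proof of the full statement. After the usual Kruskal–Katona reduction, we fix one matching between disjoint sets. The unmatched sets are described by ballot sequences, and the optimal bound is obtained by counting them. The bound and its strict monotonicity follow together, with no induction and no exchanges of subfamilies.

## 1. The theorem and what is new

Throughout, $n>2k\ge 6$, $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$. A family is *intersecting* if any two of its members meet. Two families are *cross-intersecting* if every member of one meets every member of the other. The *diversity* $\gamma(\mathcal F)$ is the number of members of $\mathcal F$ that avoid an element of maximum degree. Put
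$$M=\binom{n-4}{k-3},\qquad D=\binom{n-3}{k-2}>M.$$

Every integer $0\le\gamma<\binom{n-1}{k}$ has a unique cascade form
$$\gamma=\sum_{i=1}^{s}\binom{n-b_i}{n-k-i},\qquad 2\le b_1<\dots<b_s\le k+s\le n-1, \tag{1}$$
with $s=0$ for $\gamma=0$. We call $(b_1,\dots,b_s)$ the *sequence of $\gamma$*. The sequences of $M$ and $D$ are $(4)$ and $(3)$.

Call an increasing sequence $(c_i)$ **ballot** if $c_i>2i+2$ for every $i$. The empty sequence is ballot. A number $\gamma$ is **resistant** if its sequence is ballot or $\gamma=M$. List the resistant numbers as
$$0=\gamma_0<\gamma_1<\dots<\gamma_m=M.$$
(Section 2 shows that $M$ is the largest.) For $\gamma\ge1$, write
$$\{a_1<\dots<a_t\}=[2,b_s]\setminus\{b_1,\dots,b_{s-1}\},\qquad f(\gamma)=\gamma+\sum_{j=1}^{t}\binom{n-a_j}{n-k-j+1},$$
and put $f(0)=\binom{n-1}{k-1}$.

**Theorem 1** (Kupavskii [K1, Theorems 6 and 7]; see also Goldwasser [G]). *Let $1\le l\le m$.*

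**(a)** *If $\mathcal A\subset\binom{[2,n]}{k-1}$ and $\mathcal B\subset\binom{[2,n]}{k}$ are cross-intersecting and $\gamma_{l-1}<|\mathcal B|\le\gamma_l$, then $|\mathcal A|+|\mathcal B|\le f(\gamma_l)$. In particular, every intersecting $\mathcal F\subset\binom{[n]}k$ with $\gamma_{l-1}<\gamma(\mathcal F)\le\gamma_l$ satisfies $|\mathcal F|\le f(\gamma_l)$.*

**(b)** *$f(\gamma_l)<f(\gamma_{l-1})$.*

**(c)** *Some intersecting family in $\binom{[n]}k$ has diversity $\gamma_l$ and size $f(\gamma_l)$.*

This is the main theorem of [K1], with the lower binomial indices as corrected in [K2]. The definition of resistance there also requires $t\le k$ and $s\le k-1$. Both conditions are automatic, since $t=b_s-s$ and a nonempty ballot sequence in (1) satisfies $2s+3\le b_s\le k+s$. The formulation in terms of "resistant pairs" is recovered at the end of Section 3.

### Previous work

The theorem refines the theorems of Erdős–Ko–Rado [EKR] and Hilton–Milner [HM], Frankl's maximum degree theorem [F1], and its diversity form due to Kupavskii and Zakharov [KZ].

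The Kruskal–Katona theorem determines the optimum $h(\gamma)$ when the diversity is exactly $\gamma$. The difficulty in Theorem 1 is that $h$ is not monotone. The proof in [K1, K2] deals with this in four steps:

1. It invokes the classification of maximal cross-intersecting lexicographic pairs from [FK].
2. It exchanges subfamilies repeatedly until the pair is resistant.
3. It compares resistant pairs by a second exchange argument, with two cases and an induction.
4. It translates the result into cascade form.

Kupavskii later reported [K3] that much of this material had already been obtained by Goldwasser [G]. I have not been able to consult that 18-page paper, so my step-by-step comparison is with [K1, K2].

### What is new

The contribution of this paper is the proof. Steps 1–3 are replaced by the identity
$$h(\gamma)=\binom{n-1}{k-1}-g(\gamma)-e(\gamma).$$
Here $g$ and $e$ count sets, so that $e\ge0$ and $g$ is nondecreasing by definition. Two short checks show that $e$ vanishes at resistant numbers and that $g$ jumps exactly after the numbers with a ballot sequence. The identity also gives the equality cases (Section 4).

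The proof uses two classical results.

**Kruskal–Katona theorem** ([Kr, Ka], in Hilton's form). *If $\mathcal A\subset\binom Xa$ and $\mathcal B\subset\binom Xb$ are cross-intersecting, then so are the families of the first $|\mathcal A|$ members of $\binom Xa$ and the first $|\mathcal B|$ members of $\binom Xb$ in lexicographic order.*

**König's theorem** [Ko]. *The edge set of a regular bipartite graph of positive degree is a union of perfect matchings.*

Two ideas are borrowed. The regular disjointness graph between sets with complementary traces on an initial interval comes from [KZ]. Complementing a balanced initial interval is the classical reflection principle, which Hurlbert and Kamat [HK] and Frankl [F2] use in injective proofs of the Hilton–Milner theorem.

## 2. Lexicographic preliminaries

For distinct $k$-sets, write $E\prec F$ if $\min(E\triangle F)\in E$. The *trace* of $E$ on $[x]$ is $E\cap[x]$. The $k$-sets with a given trace on $[x]$ form an interval of $\prec$. If the trace omits $r$ elements of $[x]$, there are $\binom{n-x}{n-k-r}$ such sets.

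Let $\mathcal X$ be the family of $k$-subsets of $[n]$ containing $1$, and $\mathcal Y$ the family of those avoiding $1$. List $\mathcal Y$ as $B_0\prec B_1\prec\cdots$, and put
$$\mathcal L_\gamma=\{B_0,\dots,B_{\gamma-1}\}.$$
Thus $\mathcal L_D$ consists of the members of $\mathcal Y$ containing $\{2,3\}$, and $\mathcal L_M$ of those containing $\{2,3,4\}$.

**Cascades are gaps.** The *gaps* of $B\in\mathcal Y$ are the elements of $[2,\max B]\setminus B$. Let $b_1<\dots<b_s$ be the gaps of $B_\gamma$. Then $\max B_\gamma=k+s+1$ and $b_i\le k+i$. A member of $\mathcal Y$ precedes $B_\gamma$ exactly when it first differs from $B_\gamma$ at a gap. So $\mathcal L_\gamma$ is the disjoint union of the families
$$\mathcal C_i=\{B\in\mathcal Y: B\cap[b_i]=[2,b_i]\setminus\{b_1,\dots,b_{i-1}\}\},\qquad 1\le i\le s.$$
Adding their sizes gives (1). Hence *the sequence of $\gamma$ is the sequence of gaps of $B_\gamma$.* In particular, if this sequence is ballot, then $\{2,3,4\}\subset B_\gamma$, so $\gamma<M$.

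**The function $h$.** For $A\in\mathcal X$, let $\varphi(A)$ consist of the $k$ smallest elements of $[n]\setminus A$. This is the first member of $\mathcal Y$ disjoint from $A$. For $0\le\gamma\le D$, put
$$\mathcal A_\gamma=\{A\in\mathcal X:\varphi(A)\succeq B_\gamma\},\qquad h(\gamma)=\gamma+|\mathcal A_\gamma|.$$
Thus $\mathcal A_\gamma$ consists of the members of $\mathcal X$ that meet every set in $\mathcal L_\gamma$. We record three routine facts.

**(F1)** *If $\mathcal A\subset\binom{[2,n]}{k-1}$ and $\mathcal B\subset\binom{[2,n]}k$ are cross-intersecting and $|\mathcal B|=\gamma$, then $|\mathcal A|+|\mathcal B|\le h(\gamma)$. Every intersecting family $\mathcal F$ of diversity $\gamma$ has size at most $h(\gamma)$.*

The first statement is the Kruskal–Katona theorem. For the second, assume that $1$ has maximum degree, and take $\mathcal A=\{F\setminus\{1\}:F\in\mathcal F\cap\mathcal X\}$ and $\mathcal B=\mathcal F\cap\mathcal Y$.

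**(F2)** *The family $\mathcal A_\gamma\cup\mathcal L_\gamma$ is intersecting and has diversity $\gamma$.*

It is intersecting because all sets in $\mathcal L_\gamma$ contain $\{2,3\}$. If $x\in B\in\mathcal L_\gamma$, then $(B\setminus\{x\})\cup\{1\}$ contains $2$ or $3$, so it lies in $\mathcal A_\gamma$. This maps the members containing $x$ but not $1$ injectively to those containing $1$ but not $x$. So $1$ has maximum degree.

**(F3)** *$h(\gamma)=f(\gamma)$.*

This is clear for $\gamma=0$. Otherwise, sort the sets $A\in\mathcal X$ by the first element of $[b_s]$ at which $A$ differs from $\{1,b_1,\dots,b_{s-1}\}$.

- Suppose this element is $a_j$. Then $A$ meets every member of $\mathcal C_i$: in $b_i$ if $b_i\le a_j$, and in $a_j$ otherwise. So $A\in\mathcal A_\gamma$. There are $\binom{n-a_j}{n-k-j+1}$ such sets.
- Suppose it is $b_i$ with $i<s$, or it does not exist, in which case put $i=s$. Then $A\cap[b_i]=\{1,b_1,\dots,b_{i-1}\}$. Since $b_i-i\le k$, we get $\varphi(A)\in\mathcal C_i$. So $A\notin\mathcal A_\gamma$.

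## 3. The proof

Call $A=\{1<c_1<\dots<c_{k-1}\}\in\mathcal X$ a **ballot set** if $(c_i)$ is ballot. Let $\mathcal N$ be the family of non-ballot members of $\mathcal X$ that avoid $2$ and $3$.

**Lemma 1.** *There is a bijection $\rho:\mathcal N\to\mathcal L_D$ with $A\cap\rho(A)=\emptyset$ for all $A\in\mathcal N$.*

*Proof.* Consider any set $E=\{1<c_1<\dots<c_r\}$ such that $c_1\ge4$ and $(c_i)$ is not ballot. Let $p$ be the first index with $c_p\le2p+2$. Then $c_p=2p+2$, because $c_1\ge4$ and, when $p>1$, $c_p>c_{p-1}>2p$. Call
$$P=\{1,c_1,\dots,c_p\}$$
the *head* of $E$. It contains exactly half of $[2p+2]$. A set has head $P$ if and only if its trace on $[2p+2]$ is $P$.

Every $A\in\mathcal N$ has a head. So does the complement of every $B\in\mathcal L_D$, since for this complement $r=n-k-1$ and $c_r\le n\le 2r+2$. Therefore $\mathcal N$ and $\mathcal L_D$ are partitioned into the blocks
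$$\mathcal X_P=\{A\in\mathcal X:A\cap[2p+2]=P\},\qquad \mathcal Y_P=\{B\in\mathcal Y:B\cap[2p+2]=[2p+2]\setminus P\},$$
where $P$ runs over the heads of size at most $k$.

In either block, a set is obtained by adding any $k-p-1$ elements of $[2p+3,n]$ to the prescribed trace. So the disjointness graph between $\mathcal X_P$ and $\mathcal Y_P$ is regular, of degree $\binom{n-k-p-1}{k-p-1}>0$. Take a perfect matching in each of these graphs. ∎

Fix a bijection $\rho$ constructed in this way. Since $\rho(A)$ is disjoint from $A$, we have $\varphi(A)\preceq\rho(A)$. For $0\le\gamma\le D$, define
$$g(\gamma)=\#\{\text{ballot sets }A:\ \varphi(A)\prec B_\gamma\},\qquad e(\gamma)=\#\{A\in\mathcal N:\ \varphi(A)\prec B_\gamma\preceq\rho(A)\}.$$

Every set in $\mathcal X\setminus\mathcal A_\gamma$ is disjoint from a member of $\mathcal L_D$, so it is either a ballot set or a member of $\mathcal N$. Thus $\mathcal X\setminus\mathcal A_\gamma$ consists of the $g(\gamma)$ ballot sets above, all $\gamma$ sets in $\rho^{-1}(\mathcal L_\gamma)$, and the $e(\gamma)$ further sets of $\mathcal N$. Hence
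$$\boxed{\,h(\gamma)=\binom{n-1}{k-1}-g(\gamma)-e(\gamma).\,}\tag{2}$$

The function $g$ is nondecreasing. The next lemma locates its jumps.

**Lemma 2.** *For $0\le\gamma<D$, we have $g(\gamma+1)>g(\gamma)$ if and only if the sequence $(b_1,\dots,b_s)$ of $\gamma$ is ballot.*

*Proof.* A jump means that $B_\gamma=\varphi(A)$ for some ballot set $A$. The gaps of $\varphi(A)$ form an initial segment of $A\setminus\{1\}$, so in that case they form a ballot sequence.

Conversely, suppose that $(b_1,\dots,b_s)$ is ballot, so that $s\le k-3$. Complete it with the largest elements of $[n]$:
$$A=\{1,b_1,\dots,b_s\}\cup\{n-k+1+i:\ s<i\le k-1\}.$$
The element added for the index $i$ is at least $k+i+2$. This exceeds both $2i+2$ and $\max B_\gamma=k+s+1$. So $A$ is a ballot set and $\varphi(A)=B_\gamma$. ∎

**Lemma 3.** *Let $\gamma\le D$ have sequence $(b_1,\dots,b_s)$. If $b_i>2i+2$ for all $i<s$, then $e(\gamma)=0$. In particular, $e$ vanishes at every resistant number.*

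*Proof.* Suppose that $\varphi(A)\prec B_\gamma\preceq\rho(A)$, where $A\in\mathcal N$ has head $P=\{1,c_1,\dots,c_p\}$. Both $\varphi(A)$ and $\rho(A)$ have trace $[2p+2]\setminus P$ on $[2p+2]$. So does $B_\gamma$, which lies between them. The first difference between $\varphi(A)$ and $B_\gamma$ is therefore a gap of $B_\gamma$ larger than $2p+2$. Hence $p<s$ and $b_p=c_p=2p+2$, a contradiction. ∎

**Proof of Theorem 1.** The numbers with a ballot sequence are $\gamma_0,\dots,\gamma_{m-1}$. By Lemma 2,
$$g(\gamma_{l-1})<g(\gamma)=g(\gamma_l)\qquad\text{whenever }\gamma_{l-1}<\gamma\le\gamma_l.$$
For such $\gamma$, identity (2) and Lemma 3 give
$$h(\gamma)\le\binom{n-1}{k-1}-g(\gamma_l)=h(\gamma_l)<\binom{n-1}{k-1}-g(\gamma_{l-1})=h(\gamma_{l-1}).$$
Since $h=f$ by (F3), this proves (b), and with (F1) it proves (a). Part (c) is (F2). ∎

**Resistant pairs.** Theorem 7 of [K1] indexes the same bounds by the pairs $S=\{1,b_1,\dots,b_s\}$, $T=\{a_1,\dots,a_t\}$, with $b_s\ge4$. Its condition $|S\cap[x]|<|[x]\setminus S|$ for $x\ge4$ is the ballot condition, and its exceptional pair $(\{1,4\},\{2,3,4\})$ corresponds to $M$. The lexicographic families written there as $\mathcal L(T,k)$ and $\mathcal L(S,k-1)$ are, respectively, $\bigcup_i\mathcal C_i=\mathcal L_\gamma$ and the sets in the first case of (F3) with the element $1$ deleted. Their sizes add up to $f(\gamma)$, so that theorem is parts (a) and (b) above.

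**Example.** Let $n=9$ and $k=4$. The resistant numbers are $0,1,5$. There are five ballot sets. The map $\varphi$ sends $1679$, $1689$ and $1789$ to $B_0=2345$, and it sends $1579$ and $1589$ to $B_1=2346$.

| $\gamma$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $g(\gamma)$ | 0 | 3 | 5 | 5 | 5 | 5 |
| $e(\gamma)$ | 0 | 0 | 0 | 1 | 1 | 0 |
| $h(\gamma)$ | 56 | 53 | 51 | 50 | 50 | 51 |

## 4. The equality cases

This section is not needed for Theorem 1. In [K1, Theorem 8 and Proposition 4], the diversities at which the bound is attained are found by a further induction on recursively defined "neutral pairs". Identity (2) gives a direct criterion.

**Theorem 2.** *Let $0\le\gamma\le D$ have sequence $(b_1,\dots,b_s)$. The maximum size of an intersecting family $\mathcal F\subset\binom{[n]}k$ with $\gamma\le\gamma(\mathcal F)\le D$ is*
$$\binom{n-1}{k-1}-g(\gamma).$$
*It is attained by a family of diversity exactly $\gamma$ if and only if $b_i>2i+2$ for all $i<s$.*

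*Proof.* The upper bound follows from (F1), (2) and the monotonicity of $g$. Let $\gamma^*\ge\gamma$ be the least number that has a ballot sequence or equals $D$. Then $g(\gamma^*)=g(\gamma)$ by Lemma 2, and $e(\gamma^*)=0$ by Lemma 3. So the family (F2) for $\gamma^*$ attains the bound.

By (F1), (F2) and (2), the bound is attained at diversity $\gamma$ exactly when $e(\gamma)=0$. It remains to prove the converse of Lemma 3. Note that by (2), $e(\gamma)$ does not depend on the matchings chosen in Lemma 1.

Suppose that the first index $p$ with $b_p\le2p+2$ exists and satisfies $p<s$. Then $s\ge2$, so $\gamma<D$, and $B_\gamma\in\mathcal Y_P$ for $P=\{1,b_1,\dots,b_p\}$. The complement of $B_\gamma\cup\{b_s\}$ has $n-k-1\ge k$ elements and has trace $P$ on $[2p+2]$. It therefore contains some $A\in\mathcal X_P$.

Replacing $\max B_\gamma$ by $b_s$ in $B_\gamma$ gives an earlier set disjoint from $A$, so $\varphi(A)\prec B_\gamma$. By König's theorem we may choose the matching so that $\rho(A)=B_\gamma$. Hence $e(\gamma)\ge1$. ∎

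For example, if $M<\gamma<D$, then $b_1=4$ and $s\ge2$. Every intersecting family with such a diversity therefore has size strictly less than $f(M)$.
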